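\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\one}{\mathbf{1}}
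\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Op}{\operatorname{Op}_\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of operator error estimates for homogenization of
periodic hyperbolic systems\footnote{\textit{2020 Mathematics Subject
Classification.} Primary 35B27. Secondary 35L52.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_\e>0$ be a second order elliptic matrix operator in
$L_2(\R^d;\mathbb{C}^n)$ whose coefficients are periodic functions of $\bx/\e$.
The first order coefficients may be unbounded, and the potential may be a
measure. Yu.~M.~Meshkova proved six operator error estimates for
$\cos(tB_\e^{1/2})$ and $B_\e^{-1/2}\sin(tB_\e^{1/2})$ by adapting the proof of
the Trotter--Kato theorem, with T.~A.~Suslina's approximation of $B_\e^{-1}$ as
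the input. We show that four of these estimates are a single energy inequality
in $L_2\times H^{-1}$, and that the other two follow from them by applying
$B_\e^{-1}$. We also prove the elliptic input directly, by Plancherel's theorem.
The argument therefore relies on no earlier result in homogenization.
\end{abstract}

\section*{Introduction}

This note concerns homogenization of hyperbolic systems in $\R^d$ with error
bounds in operator norms. Our purpose is to give an elementary and
self-contained proof of the main results of \cite{M}, in their full generality.

\subsection{Problem setting}

Fix a lattice $\Gamma\subset\R^d$, and write $f^\e(\bx)=f(\bx/\e)$ when $f$ is
$\Gamma$-periodic. For $0<\e\le1$, let $B_\e$ be the positive definite operator
in $L_2(\R^d;\mathbb{C}^n)$ corresponding to the expression
\begin{equation}\label{B}
B_\e=b(\D)^*g^\e b(\D)+\sum_{j=1}^d\bigl(a_j^\e D_j+D_j(a_j^\e)^*\bigr)
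+Q^\e+\lambda Q_0^\e ,
\end{equation}
and let $B^0$ be its effective operator. Both are defined in
Section~\ref{S1}. Put
\[
\cC_\e(t)=\cos(tB_\e^{1/2}),\qquad \cS_\e(t)=B_\e^{-1/2}\sin(tB_\e^{1/2}),
\]
and define $\cC_0(t)$, $\cS_0(t)$ in the same way from $B^0$. These operators
solve the Cauchy problems for $\partial_t^2+B_\e$ and $\partial_t^2+B^0$. The
problem is to compare them as $\e\to0$.

\subsection{Main results}

For all $0<\e\le1$ and $t\in\R$ we prove that
\begin{align}
\|\cC_\e(t)-\cC_0(t)\|_{H^2\to L_2}&\le C\e(1+|t|),\label{E1}\\
\|\cS_\e(t)-\cS_0(t)\|_{H^1\to L_2}&\le C\e|t|,\label{E2}\\
\|B_\e\cS_\e(t)-B^0\cS_0(t)\|_{H^2\to H^{-1}}&\le C\e(1+|t|),\label{E3}\\
\|\cC_\e(t)-\cC_0(t)\|_{H^1\to H^{-1}}&\le C\e|t|,\label{E4}
\end{align}
and, with the corrector $G_\e$ given by \eqref{G} below, that
\begin{align}
\|\cC_\e(t)B_\e^{-1}-(I+\e G_\e)\cC_0(t)(B^0)^{-1}\|_{H^1\to H^1}
&\le C\e(1+|t|),\label{E5}\\
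\|\cS_\e(t)-(I+\e G_\e)\cS_0(t)\|_{H^2\to H^1}&\le C\e(1+|t|).\label{E6}
\end{align}
These are Theorems 2.1 and 2.6 of \cite{M}, with the same correctors and under
the same assumptions.

\subsection{Survey}

Operator estimates for elliptic problems were developed by M.~Sh.~Birman and
T.~A.~Suslina \cite{BSu,BSu06} through spectral perturbation theory, and by
V.~V.~Zhikov and S.~E.~Pastukhova (see \cite{ZhPas}) through the residual of a
smoothed first order approximation. A fibrewise method is given in \cite{CooW},
and a recent use of smoothed correctors in \cite{Bal}. For the class \eqref{B},
the $(L_2\to H^1)$-approximation of the resolvent was obtained by Suslina
\cite{Su} with the spectral method.

For operators without lower order terms, \eqref{E1} goes back to \cite{BSu08}.
Estimate \eqref{E6}, and \eqref{E2} with $1+|t|$ in place of $|t|$, are in
\cite{M2}. For sharpness and refinements see \cite{DSu,DSu25}, and for estimates
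in time-weighted norms see \cite{CooEW}. The special initial data in \eqref{E5}
reflect the obstruction found in \cite{BrFMu}. Convergence rates for waves in
bounded domains are studied in \cite{LinSh}.

The proof of \eqref{E1}--\eqref{E6} in \cite{M} starts from Suslina's theorem.
It uses two Trotter--Kato identities for groups of $2\times2$ operator matrices,
one with four terms and one with seven. Their entries are computed and estimated
separately, several of them after integration by parts in time.

The closest later work known to us is Meshkova's paper \cite{M3} on the
Dirichlet problem without lower order terms. It starts from a residual bound of
the form \eqref{res} below, taken from \cite{PSu}, and uses an auxiliary boundary
value problem, Duhamel's formula and integration by parts. Its results are
analogues of \eqref{E1} and \eqref{E2}, both with the factor $1+|t|$.

\subsection{Method}

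Let $\bu_\e$ and $\bu_0$ solve the original and the effective problem. We
measure the error by the pair
\[
\bigl(\bu_\e-(I+\e G_\e)\bu_0,\ \ \partial_t\bu_\e-\partial_t\bu_0\bigr)
\in L_2\times H^{-1},
\]
in which the displacement is corrected and the velocity is not. This pair solves
the wave system with a right-hand side of order $\e$ in the same space. One
energy inequality then gives \eqref{E1}--\eqref{E4}. Estimates \eqref{E5} and
\eqref{E6} need no further argument in time: they result from applying
$B_\e^{-1}$ to \eqref{E4} and \eqref{E3}.

The energy inequality requires an $H^{-1}$-bound for the residual
$B_\e(I+\e G_\e)-B^0$. We get it from the two-scale expansion. After a cut-off to
the rescaled Brillouin zone, different harmonics of the residual have disjoint
Fourier supports, and each nonzero harmonic gains a factor $\e$ in $H^{-1}$. All
terms of \eqref{B} are treated at once, and neither flux correctors nor
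perturbation theory are needed.

The individual tools are known. Correcting only the first component already
occurs in the second identity of \cite{M}, where it is used in $H^1\times L_2$.
Energy estimates one derivative below the natural level, combined with an
elliptic approximation, are standard in finite element analysis \cite{Ba,HK}. The
two-scale expansion is classical \cite{BLP}, the residual point of view is that
of \cite{ZhPas,M3}, and the Brillouin cut-off comes from \cite{BSu06}. Our
contribution is the way they are combined.

\subsection{Plan of the paper}

Section~\ref{S1} introduces the operators and states the elliptic input,
Proposition~\ref{P}. Section~\ref{S2} deduces \eqref{E1}--\eqref{E6} from it. A
reader who accepts Suslina's results, as \cite{M} does, may stop there.
Section~\ref{S3} proves Proposition~\ref{P}.

\subsection{Notation}

We put $\D=-i\nabla=(D_1,\dots,D_d)$ and $\jb{\bxi}=(1+|\bxi|^2)^{1/2}$. Spaces
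written without a domain consist of $\mathbb{C}^n$-valued functions on $\R^d$,
and $\|\bu\|_{H^s}=\|\jb{\bxi}^s\widehat{\bu}\|_{L_2}$, where $\widehat{\bu}$ is
the unitary Fourier transform. The bracket $(\cdot,\cdot)$ is the inner product
of $L_2$ or its extension to $H^{-1}\times H^1$. Vectors and matrices carry the
Euclidean norm $|\cdot|$, and operators act on matrices column by column.
Positive constants $c$, $C$ depend only on the data \eqref{data}, and never on
$\e$ or $t$.

\section{Preliminaries}\label{S1}

\subsection{Lattices}

Let $\Omega$ be the cell of $\Gamma$, taken half-open so that its translates
partition $\R^d$. Let $\Gamma^*$ be the dual lattice and
\[
\Omega^*=\{\bk\in\R^d:\ |\bk|<|\bk+\bet|\ \text{ for all }\
0\ne\bet\in\Gamma^*\}
\]
the Brillouin zone. It is a bounded neighbourhood of the origin, and its
translates by $\Gamma^*$ are disjoint. For a periodic distribution
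$f=\sum_{\bet\in\Gamma^*}f_{\bet}e^{i\bet\cdot\bx}$ we write $\overline f=f_0$
for the mean value. The norm of $H^s_\per$ is given by
$\|f\|_s^2=\sum_{\bet}\jb{\bet}^{2s}|f_{\bet}|^2$.

\subsection{The operator $B_\e$}\label{SB}

The coefficients are $\Gamma$-periodic and satisfy the following assumptions.

\smallskip\noindent$1^\circ$. The $(m\times m)$-matrix $g(\bx)$ is Hermitian and
positive, and $g,g^{-1}\in L_\infty$. The operator $b(\D)=\sum_jb_jD_j$ has
constant $(m\times n)$-coefficients, and
$\alpha_0|\bxi|^2\one_n\le b(\bxi)^*b(\bxi)\le\alpha_1|\bxi|^2\one_n$ with
$\alpha_0>0$.

\smallskip\noindent$2^\circ$. The $(n\times n)$-matrices $a_j$ belong to
$L_\rho(\Omega)$, where $\rho=2$ if $d=1$ and $\rho>d$ if $d\ge2$. By the
H\"older and Sobolev inequalities, for each $\nu>0$,
\begin{equation}\label{a}
\sum_j\|a_j^*\bu\|^2_{L_2(\Omega)}\le\nu\|\D\bu\|^2_{L_2(\Omega)}
+C(\nu)\|\bu\|^2_{L_2(\Omega)},\qquad \bu\in H^1(\Omega).
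\end{equation}

\noindent$3^\circ$. The potential $Q=d\mu$ is a locally finite measure with
values in Hermitian $(n\times n)$-matrices, and for smooth $\bu$, $\bv$,
\begin{align}
\Bigl|\int_\Omega\langle d\mu\,\bu,\bv\rangle\Bigr|
&\le c_\mu\|\bu\|_{H^1(\Omega)}\|\bv\|_{H^1(\Omega)},\label{mu1}\\
\int_\Omega\langle d\mu\,\bu,\bu\rangle
&\ge-\widetilde c\,\|\D\bu\|^2_{L_2(\Omega)}-c_0\|\bu\|^2_{L_2(\Omega)},
\label{mu2}
\end{align}
where $0\le\widetilde c<\alpha_0\|g^{-1}\|_{L_\infty}^{-1}$ and $c_0\in\R$. Such
integrals are extended to $H^1$ by continuity. The distribution $Q^\e$ is the
measure $\mu^\e(\Delta)=\e^d\mu(\e^{-1}\Delta)$.

\smallskip\noindent$4^\circ$. The $(n\times n)$-matrix $Q_0(\bx)$ is positive,
and $Q_0,Q_0^{-1}\in L_\infty$.

\smallskip
The quadratic form of \eqref{B} on $H^1$ is
\begin{align*}
\mathfrak b_\e[\bu,\bu]={}&(g^\e b(\D)\bu,b(\D)\bu)
+2\operatorname{Re}\sum_j(D_j\bu,(a_j^\e)^*\bu)\\
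&+\int_{\R^d}\langle d\mu^\e\bu,\bu\rangle+\lambda(Q_0^\e\bu,\bu).
\end{align*}
Rescale \eqref{a}--\eqref{mu2} to the cells of $\e\Gamma$ and sum over these
cells. The gradient terms only acquire a factor $\e^2\le1$. With $\nu$ small,
this gives the upper bound in
\begin{equation}\label{coer}
c_*\|\bu\|_{H^1}^2\le\mathfrak b_\e[\bu,\bu]\le C\|\bu\|_{H^1}^2,
\qquad \bu\in H^1,\quad 0<\e\le1,
\end{equation}
and also the lower bound if $\lambda$ is large enough. We allow any real
$\lambda$ for which \eqref{coer} holds with some $c_*>0$. This includes all
values admitted in \cite{M}, where $c_*$ is expressed through the other
parameters. The data on which our constants depend are
\begin{equation}\label{data}
\begin{gathered}
d,\ m,\ n,\ \rho,\ \Gamma,\ \alpha_0,\ \alpha_1,\ c_\mu,\ \lambda,\ c_*,\\
\|g\|_{L_\infty},\ \|g^{-1}\|_{L_\infty},\ \|a_j\|_{L_\rho(\Omega)},\
\|Q_0\|_{L_\infty}.
\end{gathered}
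\end{equation}

We denote by $B_\e$ both the selfadjoint operator of the form $\mathfrak b_\e$
and its extension $H^1\to H^{-1}$. The latter acts as \eqref{B} in the sense of
distributions. By \eqref{coer} and duality,
\begin{equation}\label{iso}
B_\e^{1/2}:H^1\to L_2\quad\text{and}\quad B_\e^{1/2}:L_2\to H^{-1}
\end{equation}
are isomorphisms, bounded together with their inverses uniformly in $\e$.

\subsection{The effective operator}\label{SE}

Let $\Lambda$ and $\widetilde\Lambda$ be the periodic matrices with zero mean
that solve
\begin{equation}\label{cell}
b(\D)^*g\,(b(\D)\Lambda+\one_m)=0,\qquad
b(\D)^*g\,b(\D)\widetilde\Lambda+\sum_jD_ja_j^*=0 .
\end{equation}
By $1^\circ$ and Fourier series, $b(\D)^*g\,b(\D)$ is coercive on the functions
in $H^1_\per$ with zero mean. The Lax--Milgram lemma therefore gives existence,
uniqueness, and the bound $\|\Lambda\|_1+\|\widetilde\Lambda\|_1\le C$. Put
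\[
g^0=\overline{g\,(b(\D)\Lambda+\one_m)},\quad
V=\overline{(b(\D)\Lambda)^*g\,b(\D)\widetilde\Lambda},\quad
W=\overline{(b(\D)\widetilde\Lambda)^*g\,b(\D)\widetilde\Lambda}.
\]
The effective operator is $B^0=L(\D)$, with domain $H^2$ and symbol
\begin{equation}\label{L}
\begin{split}
L(\bxi)={}&b(\bxi)^*g^0b(\bxi)-b(\bxi)^*V-V^*b(\bxi)-W\\
&+\sum_j\overline{(a_j+a_j^*)}\,\xi_j+\overline Q+\lambda\overline{Q_0}.
\end{split}
\end{equation}

\subsection{The corrector and the residual}

Let $\Pi_\e$ be the Fourier multiplier by the indicator function of
$\Omega^*/\e$. Define
\begin{equation}\label{G}
G_\e=\bigl(\Lambda^\e b(\D)+\widetilde\Lambda^\e\bigr)\Pi_\e,\qquad
R_\e=B_\e(I+\e G_\e)-B^0 .
\end{equation}

\begin{proposition}\label{P}
For $0<\e\le1$,
\begin{align}
\|G_\e\bu\|_{L_2}+\e\|G_\e\bu\|_{H^1}&\le C\|\bu\|_{H^1},
&&\bu\in H^1,\label{cor}\\
\|R_\e\bu\|_{H^{-1}}&\le C\e\|\bu\|_{H^2},&&\bu\in H^2.\label{res}
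\end{align}
The symbol $L(\bxi)$ is Hermitian, and
\begin{equation}\label{ell}
c_*\jb{\bxi}^2\one_n\le L(\bxi)\le C\jb{\bxi}^2\one_n .
\end{equation}
\end{proposition}

The proof is in Section~\ref{S3}.

\begin{remark}
These facts are known. In particular, the identity
\[
B_\e^{-1}-(I+\e G_\e)(B^0)^{-1}=-B_\e^{-1}R_\e(B^0)^{-1}
\]
shows that \eqref{res} is equivalent to the theorem of \cite{Su} used in
\cite{M}. That theorem bounds the $(L_2\to H^1)$-norm of the left-hand side by
$C\e$.
\end{remark}

\section{Main results}\label{S2}

\subsection{Principal term of approximation}

The assumptions of Subsection~\ref{SB} are in force throughout. The functions
\[
\bu_\e(t)=\cC_\e(t)\bphi+\cS_\e(t)\bpsi,\qquad
\bu_0(t)=\cC_0(t)\bphi+\cS_0(t)\bpsi
\]
solve $\bu_\e''=-B_\e\bu_\e$ and $\bu_0''=-B^0\bu_0$ with initial displacement
$\bphi$ and initial velocity $\bpsi$. Primes denote time derivatives.

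\begin{theorem}\label{T1}
Let $\bphi\in H^2$, $\bpsi\in H^1$, and $M=\|\bphi\|_{H^2}+\|\bpsi\|_{H^1}$. For
$0<\e\le1$ and $t\in\R$,
\begin{equation}\label{main}
\|\bu_\e(t)-\bu_0(t)\|_{L_2}+\|\bu_\e'(t)-\bu_0'(t)\|_{H^{-1}}
\le C\e\bigl(\|\bphi\|_{H^1}+|t|M\bigr).
\end{equation}
In particular, estimates \eqref{E1}--\eqref{E4} hold.
\end{theorem}

\begin{proof}
By \eqref{ell} and the Fourier transform,
$\bu_0\in C(\R;H^2)\cap C^1(\R;H^1)\cap C^2(\R;L_2)$, and
\begin{equation}\label{u0}
\|\bu_0(t)\|_{H^2}+\|\bu_0'(t)\|_{H^1}\le CM .
\end{equation}
By \eqref{iso} and the spectral theorem,
$\bu_\e\in C(\R;H^1)\cap C^1(\R;L_2)\cap C^2(\R;H^{-1})$. Hence the functions
\[
\bw=\bu_\e-(I+\e G_\e)\bu_0,\qquad \bz=B_\e^{-1/2}(\bu_\e'-\bu_0')
\]
belong to $C(\R;H^1)\cap C^1(\R;L_2)$. Since
$\bu_\e''-\bu_0''=-B_\e\bu_\e+B^0\bu_0=-B_\e\bw-R_\e\bu_0$, they satisfy
\[
\bw'=B_\e^{1/2}\bz-\e G_\e\bu_0',\qquad
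\bz'=-B_\e^{1/2}\bw-B_\e^{-1/2}R_\e\bu_0 .
\]
Let $E=\|\bw\|_{L_2}^2+\|\bz\|_{L_2}^2$. The terms with $B_\e^{1/2}$ cancel in
$E'$, because this operator is selfadjoint. So \eqref{iso}, \eqref{cor},
\eqref{res} and \eqref{u0} give
\[
|E'|\le2\bigl(\e\|G_\e\bu_0'\|_{L_2}+\|B_\e^{-1/2}R_\e\bu_0\|_{L_2}\bigr)E^{1/2}
\le C\e ME^{1/2}.
\]
Integrate the derivative of $(E+\delta)^{1/2}$ and let $\delta\downarrow0$. As
$\bw(0)=-\e G_\e\bphi$ and $\bz(0)=0$, we obtain
\[
E(t)^{1/2}\le C\e\bigl(\|\bphi\|_{H^1}+|t|M\bigr).
\]
By \eqref{iso} and \eqref{cor}, the left-hand side of \eqref{main} is at most
$CE(t)^{1/2}+C\e\|\bu_0(t)\|_{H^1}$. By \eqref{u0},
$\|\bu_0(t)\|_{H^1}\le\|\bphi\|_{H^1}+C|t|M$. This proves \eqref{main}.

Taking $\bpsi=0$ gives \eqref{E1} and \eqref{E3}. Taking $\bphi=0$ gives
\eqref{E2} and \eqref{E4}.
\end{proof}

\subsection{Approximation with corrector}

\begin{theorem}\label{T2}
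Estimates \eqref{E5} and \eqref{E6} hold for $0<\e\le1$ and $t\in\R$.
\end{theorem}

\begin{proof}
For $\bff\in H^{-1}$ and $\by\in H^2$, the definition of $R_\e$ gives
\[
B_\e^{-1}\bff-(I+\e G_\e)\by=B_\e^{-1}(\bff-B^0\by-R_\e\by).
\]
By \eqref{iso} and \eqref{res}, it follows that
\begin{equation}\label{lift}
\|B_\e^{-1}\bff-(I+\e G_\e)\by\|_{H^1}
\le C\|\bff-B^0\by\|_{H^{-1}}+C\e\|\by\|_{H^2}.
\end{equation}
For $\bphi\in H^1$, take $\bff=\cC_\e(t)\bphi$ and
$\by=\cC_0(t)(B^0)^{-1}\bphi$. Then $\|\by\|_{H^2}\le C\|\bphi\|_{L_2}$, and
$\bff-B^0\by$ is estimated by \eqref{E4}. This gives \eqref{E5}.

For $\bpsi\in H^2$, take $\bff=B_\e\cS_\e(t)\bpsi$ and $\by=\cS_0(t)\bpsi$. Then
$\|\by\|_{H^2}\le C\|\bpsi\|_{H^1}$, and $\bff-B^0\by$ is estimated by
\eqref{E3}. This gives \eqref{E6}.
\end{proof}

\subsection{Less regular initial data}

The interpolated forms of the estimates \cite[Theorems 2.4 and 2.8]{M} follow in
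the usual way.

\begin{corollary}
Let $0\le\theta\le1$. Estimates \eqref{E1}--\eqref{E4} remain true if the Sobolev
exponent of the domain is lowered by $2(1-\theta)$ and the right-hand side is
raised to the power $\theta$. The same holds for \eqref{E5} and \eqref{E6} with
the exponent lowered by $1-\theta$.
\end{corollary}

\begin{proof}
For $\theta=0$, each operator involved is uniformly bounded, by \eqref{iso},
\eqref{cor} and \eqref{ell}. Interpolate between this case and $\theta=1$.
\end{proof}

The supplementary topics of \cite{M} (removal of $\Pi_\e$, approximation of
fluxes, and the Schr\"odinger group) are not discussed here.

\section{Proof of Proposition~\ref{P}}\label{S3}

\subsection{Operators with oscillating symbols}

Let $F(\bxi)=\sum_\alpha F^{(\alpha)}\bxi^\alpha$ be a polynomial whose
coefficients are periodic matrix-valued distributions. Write $F_{\bet}(\bxi)$ for
the Fourier coefficients of $F(\bxi)$. For $\bu\in L_2$ the function $\Pi_\e\bu$
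is smooth, so we may define
\[
\Op(F)\bu=\sum_\alpha(F^{(\alpha)})^\e\,\D^\alpha\Pi_\e\bu .
\]
For example, $\Op(\one_n)=\Pi_\e$, $\Op(L)=B^0\Pi_\e$, and $G_\e=\Op(N)$, where
\begin{equation}\label{N}
N(\bxi)=\Lambda b(\bxi)+\widetilde\Lambda,\qquad \|N(\bxi)\|_1\le C\jb{\bxi}.
\end{equation}

If $\bk\in\Omega^*$ and $\bet\in\Gamma^*$, then $|\bk|\le C$ and
$|\bet|\le|\bk+\bet|+|\bk|\le2|\bk+\bet|$. Taking $\bk=\e\bxi$, we see that for
$\bxi\in\Omega^*/\e$,
\begin{equation}\label{geom}
\e\jb{\bxi}\le C,\qquad
c\jb{\bet}\le\e\jb{\bxi+\bet/\e}\le C\jb{\bet}\quad(\bet\ne0).
\end{equation}

\begin{lemma}\label{L1}
Let $s\in\R$ and let the coefficients of $F$ belong to $H^s_\per$. Then
\begin{equation}\label{Pl}
\|\Op(F)\bu\|_{H^s}^2=\int_{\Omega^*/\e}\sum_{\bet\in\Gamma^*}
\jb{\bxi+\bet/\e}^{2s}\,|F_{\bet}(\bxi)\widehat{\bu}(\bxi)|^2\,d\bxi .
\end{equation}
For fixed $\e$ and $\bu$, the element $\Op(F)\bu\in H^s$ depends continuously on
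the coefficients $F^{(\alpha)}\in H^s_\per$.
\end{lemma}

\begin{proof}
Expanding the coefficients in Fourier series, we get
\[
\Op(F)\bu=\sum_{\bet}e^{i\bet\cdot\bx/\e}F_{\bet}(\D)\Pi_\e\bu
\]
in the sense of distributions. The Fourier transform of the term with index
$\bet$ vanishes outside $(\Omega^*+\bet)/\e$, and at the point $\bxi+\bet/\e$ of
this set it equals $F_{\bet}(\bxi)\widehat{\bu}(\bxi)$. These sets are disjoint,
so the terms are orthogonal in $H^s$. The sum of their squared norms is the
right-hand side of \eqref{Pl}. By \eqref{geom}, it is at most
$\|\bu\|_{L_2}^2\sum_\alpha\|F^{(\alpha)}\|_s^2$ times a constant depending on
$\e$, $s$ and the degree of $F$. Both claims follow.
\end{proof}

\subsection{The two-scale expansion}

Replacing $\D$ by $\e^{-1}\D+\bxi$ in \eqref{B}, and the coefficients by their
unscaled versions, produces $\e^{-2}T_0+\e^{-1}T_1+T_2$, where
\begin{align*}
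T_0&=b(\D)^*g\,b(\D),\\
T_1&=b(\D)^*g\,b(\bxi)+b(\bxi)^*g\,b(\D)+\sum_j(a_jD_j+D_ja_j^*),\\
T_2&=b(\bxi)^*g\,b(\bxi)+\sum_j(a_j+a_j^*)\xi_j+Q+\lambda Q_0 .
\end{align*}
These operators act on periodic functions. Pairing with a test function in
$H^1_\per$ and using \eqref{a} and \eqref{mu1}, we find
\begin{equation}\label{T}
\|T_k\Phi\|_{-1}\le C\jb{\bxi}^k\|\Phi\|_1,\qquad k=0,1,2 .
\end{equation}
If $\Phi(\bxi)$ is a polynomial with coefficients in $H^1_\per$, then
\begin{equation}\label{Leib}
B_\e\Op(\Phi)=\Op\bigl((\e^{-2}T_0+\e^{-1}T_1+T_2)\Phi\bigr).
\end{equation}
Indeed, for smooth coefficients of $\Phi$ this follows from the Leibniz rule
$D_j\Op(F)=\Op\bigl((\e^{-1}D_j+\xi_j)F\bigr)$ and from $h^\e\Op(F)=\Op(hF)$. The
latter is used only for smooth $F$, with $h$ a periodic function or measure. The
general case follows by density: by Lemma~\ref{L1}, \eqref{iso} and \eqref{T},
both sides applied to a fixed $\bu$ are continuous $H^{-1}$-valued functions of
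the coefficients of $\Phi$.

\begin{lemma}\label{L2}
We have
\[
T_0\one_n=0,\qquad T_0N+T_1\one_n=0,\qquad \overline{T_1N+T_2\one_n}=L(\bxi).
\]
Moreover, $L(\bxi)$ is Hermitian and $|L(\bxi)|\le C\jb{\bxi}^2$.
\end{lemma}

\begin{proof}
The first identity is clear. Since
$T_1\one_n=b(\D)^*g\,b(\bxi)+\sum_jD_ja_j^*$, the second is \eqref{cell}. Testing
it with $N$ gives
\[
\overline{(b(\D)N)^*g\,b(\D)N}
=-\overline{(b(\D)N)^*g}\;b(\bxi)-\sum_j\overline{(D_jN)^*a_j^*}
=-\bigl(\overline{T_1N}\bigr)^*,
\]
because derivatives of periodic functions have zero mean. The left-hand side is
Hermitian, so it also equals $-\overline{T_1N}$. In the same way, testing the
first equation of \eqref{cell} with $\Lambda$ gives
$\overline{(b(\D)\Lambda)^*g\,b(\D)\Lambda}=\overline g-g^0$. Substituting
\eqref{N}, we obtain
\[
\overline{T_1N}=b(\bxi)^*(g^0-\overline g)b(\bxi)-b(\bxi)^*V-V^*b(\bxi)-W .
\]
Adding the Hermitian matrix $\overline{T_2\one_n}$ gives \eqref{L}. The bound for
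$L$ follows from \eqref{N}, \eqref{T}, and $|\overline f|\le\|f\|_{-1}$.
\end{proof}

\subsection{Completion of the proof}

\emph{Estimate \eqref{cor}.} Apply \eqref{Pl} to $F=N$ with $s=0$ and $s=1$, and
use \eqref{N} and the upper bounds in \eqref{geom}.

\medskip\noindent
\emph{Estimate \eqref{res}.} We have $G_\e\Pi_\e=G_\e$, and $|\bxi|\ge c/\e$
outside $\Omega^*/\e$. Both $B_\e$ and $B^0$ are uniformly bounded from $H^1$ to
$H^{-1}$. Hence
\begin{align*}
\|R_\e(I-\Pi_\e)\bu\|_{H^{-1}}&=\|(B_\e-B^0)(I-\Pi_\e)\bu\|_{H^{-1}}\\
&\le C\|(I-\Pi_\e)\bu\|_{H^1}\le C\e\|\bu\|_{H^2}.
\end{align*}
Next, \eqref{Leib} with $\Phi=\one_n+\e N$ and Lemma~\ref{L2} give
\[
R_\e\Pi_\e=\Op(F),\qquad F=(T_1N+T_2\one_n-L)+\e T_2N,
\]
and the expression in parentheses has zero mean. Let $\bxi\in\Omega^*/\e$, so
that $\e\jb{\bxi}\le C$. By \eqref{N} and \eqref{T},
\[
|F_0(\bxi)|\le\e\|T_2N\|_{-1}\le C\e\jb{\bxi}^3,\qquad
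\|F(\bxi)\|_{-1}\le C\jb{\bxi}^2 .
\]
Separating the term $\bet=0$ and using the lower bound in \eqref{geom}, we get
\[
\sum_{\bet}\frac{|F_{\bet}(\bxi)|^2}{\jb{\bxi+\bet/\e}^{2}}
\le\frac{|F_0(\bxi)|^2}{\jb{\bxi}^2}+C\e^2\|F(\bxi)\|_{-1}^2
\le C\e^2\jb{\bxi}^4 .
\]
Now \eqref{Pl} with $s=-1$ gives
$\|R_\e\Pi_\e\bu\|_{H^{-1}}\le C\e\|\bu\|_{H^2}$, and \eqref{res} follows.

\medskip\noindent
\emph{Estimate \eqref{ell}.} Only the lower bound remains, and it has not been
used in this section. Fix $\bu\in H^2$ and put $\by_\e=(I+\e G_\e)\bu$. By
\eqref{cor}, $\by_\e$ is bounded in $H^1$ and tends to $\bu$ in $L_2$ as
$\e\to0$. It therefore tends to $\bu$ weakly in $H^1$. By \eqref{coer} and
\eqref{res},
\[
c_*\|\bu\|_{H^1}^2\le\liminf_{\e\to0}\mathfrak b_\e[\by_\e,\by_\e]
=\lim_{\e\to0}(B^0\bu+R_\e\bu,\by_\e)=(B^0\bu,\bu).
\]
Since $\bu$ is arbitrary and $L$ is continuous,
$L(\bxi)\ge c_*\jb{\bxi}^2\one_n$ for all $\bxi$. \qed

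\end{document}
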